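\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\bar\nu}
\newcommand{\bm}{\bar m}
\newcommand{\supp}{{\rm supp\,}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Weyl Numbers of Embeddings of Tensor Product Besov Spaces: the Full Range of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We complete the determination of the order of the Weyl numbers for all compact embeddings of tensor product Besov spaces on the unit cube into Lebesgue spaces $L_r$, $1\le r\le\infty$. The new cases are the limiting values of the smoothness and, for $r=\infty$, the whole range of small smoothness. We also settle the limiting cases for univariate Besov spaces with arbitrary fine index.
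\end{abstract}

\section{Introduction}

Let $X,Y$ be quasi-Banach spaces and $T\in\mathcal L(X,Y)$. The approximation numbers and the Weyl numbers of $T$ are
\[
a_n(T):=\inf\{\|T-S\|:\ {\rm rank}\,S<n\},\qquad
x_n(T):=\sup\{a_n(TA):\ \|A:\ell_2\to X\|\le1\}.
\]
Weyl numbers go back to Pietsch \cite{Pi80}, who showed that their geometric means control the eigenvalues of a compact operator in a Banach space. Integral operators often factor through an embedding of function spaces, so the Weyl numbers of such embeddings lead to eigenvalue estimates, see K\"onig \cite{Koe}. For isotropic Besov spaces they were computed by Pietsch, Lubitz \cite{Lu} and Caetano \cite{Cae}, except on certain limiting lines.

Nguyen and Sickel \cite{NS} considered the embedding
\begin{equation}\label{id}
id:\ S^t_{p,p}B(\Omega)\to L_r(\Omega),\qquad \Omega:=(0,1)^d,
\end{equation}
of the $d$-fold tensor product of the spaces $B^t_{p,p}(0,1)$. They found the order of $x_n(id)$ with two kinds of exceptions. On the lines separating small from large smoothness their bounds do not match. For $r=\infty$ and $p>2$ they left open the interval $\frac1p<t\le\frac1p+\frac12$. They also pointed out that, already for $d=1$, it was unknown whether the decay on the limiting lines is a pure power of $n$. Corresponding cases are excluded in the subsequent papers of Nguyen on Bernstein numbers \cite{N1} and on Sobolev spaces \cite{N2}. For other $s$-numbers, limiting problems have recently been solved by Malykhin \cite{Ma} (Kolmogorov widths of $W^1_1$) and Guo \cite{Guo} (approximation numbers of isotropic Besov embeddings). These results concern $p<2<r$, where Weyl numbers have no limiting case.

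Here we settle all the remaining cases for \eqref{id}. Together with \cite{NS}, this gives the order of $x_n(id)$ for all $d$, all $0<p\le\infty$, all $1\le r\le\infty$ and all $t$ for which $id$ is compact. For $r=\infty$ a new logarithmic exponent appears, and at $t=\frac1p+\frac12$ there is a factor $\log\log n$. We also answer the univariate question for $B^t_{p,q}(0,1)$ and every $q$. The spaces $S^t_{p,q}B$ with $d\ge2$ and $q\ne p$ are not treated.

Section \ref{prep} records what is known, and Section \ref{results} contains the new results. Sections \ref{basic} and \ref{spaces} collect tools on Weyl numbers and function spaces. The main estimates are derived for sequence spaces in Section \ref{seq} and combined in Section \ref{proofs}. Appendix A contains two standard facts about the spaces $\ell_p$.

\subsection*{Notation}

We write $(p,r)$ for the pair $(p_1,p_2)$ of \cite{NS}. Logarithms have base $2$, $a_+:=\max(a,0)$, $[a]$ is the integer part of $a$, and $|\bn|:=\nu_1+\dots+\nu_d$ for $\bn\in\N_0^d$. The symbol $|E|$ means cardinality for finite sets and volume for boxes. All boxes have sides parallel to the axes. A dyadic box is a product of half-open dyadic intervals. Both $\ell_p$- and $L_p(\R)$-norms are written $\|\cdot\|_p$. The constants in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $d,p,q,r,t$ and on fixed auxiliary objects. Throughout,
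\[
M:=(\log n)^{d-1}.
\]

\section{Some preparations}\label{prep}

The embedding \eqref{id} is compact if and only if $t>(\frac1p-\frac1r)_+$, see \cite[Thm.~3.17]{Vy}. We always assume this. If $p>\max(2,r)$, we define $\theta\in(0,1]$ by
\begin{equation}\label{theta}
\frac1{\max(2,r)}=\frac\theta2+\frac{1-\theta}p .
\end{equation}
Thus $\frac\theta p=\frac1p$ if $r\le2$, and $\frac\theta p=\frac{1/r-1/p}{p/2-1}$ if $r\ge2$. The next proposition summarizes \cite[Thms.~3.1, 3.4, 3.7]{NS}.

\begin{proposition}\label{known}
Let $0<p\le\infty$ and $1\le r\le\infty$. The embedding \eqref{id} satisfies $x_n(id)\asymp n^{-\alpha}(\log n)^{(d-1)\beta}$ in the following cases.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
&\alpha&\beta\\\hline
p,r\le2,\ \ t\ne\frac1p-\frac12& t&(t+\frac12-\frac1p)_+\\
p\le2\le r<\infty& t-\frac12+\frac1r& t-\frac1p+\frac1r\\
2\le p\le r<\infty& t-\frac1p+\frac1r& t-\frac1p+\frac1r\\
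p>\max(2,r),\ \ t>\frac\theta p& t-\frac1p+\frac1{\max(2,r)}& t-\frac1p+\frac1{\max(2,r)}\\
p>\max(2,r),\ \ t<\frac\theta p& \frac{tp}2& t+\frac12-\frac1p\\
r=\infty,\ \ p\le2& t-\frac12& t+\frac12-\frac1p\\
r=\infty,\ \ p>2,\ \ t>\frac1p+\frac12& t-\frac1p& t+\frac12-\frac1p
\end{array}
\]
\end{proposition}

Exactly the following cases are missing:
\begin{itemize}
\item[(A)] $0<p<2$, \ $1\le r<2$, \ $t=\frac1p-\frac12$;
\item[(B)] $\max(2,r)<p<\infty$, \ $r\ge1$, \ $t=\frac\theta p$;
\item[(C)] $2<p\le\infty$, \ $r=\infty$, \ $\frac1p<t\le\frac1p+\frac12$.
\end{itemize}
In \cite[Subsect.~6.3]{NS} the upper and lower bounds differ by the factor $(\log\log n)^{t+1}$ in case (A) and by $(\log n)^{1+\theta/2}$ in case (B). For (C), the lower bound $n^{-t+1/p}M^{t+1/2-1/p}$ is given in \cite[Prop.~7.4]{NS}.

For $d=1$ only (B) is open. By the results of Pietsch, Lubitz and Caetano, see \cite[Prop.~2.2]{NS}, the order is $n^{-t+1/p}$ in case (C), and
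\begin{equation}\label{uni}
x_n(id:B^t_{p,p}(0,1)\to L_r(0,1))\asymp n^{-t}\qquad\text{if } p,r\le2 .
\end{equation}

\section{The main results}\label{results}

All asymptotic formulas below hold for $n\ge4$.

\subsection{The limiting cases}

\begin{theorem}\label{main}
Let $d\ge1$.
\begin{itemize}
\item[\rm(i)] In case {\rm(A)} we have $x_n(id:S^t_{p,p}B(\Omega)\to L_r(\Omega))\asymp n^{-t}$.
\item[\rm(ii)] In case {\rm(B)} we have
\[
x_n(id:S^t_{p,p}B(\Omega)\to L_r(\Omega))\asymp
\Big(\frac{\log n}n\Big)^{\frac{tp}2}(\log n)^{(d-1)(t+\frac12-\frac1p)} .
\]
\end{itemize}
\end{theorem}

In (ii) the true order lies strictly between the two bounds of \cite{NS}. The reason for the additional logarithm is that about $\log n$ wavelet levels are equally important, so each of them has to carry only about $n/\log n$ dimensions.

\subsection{The extreme case $r=\infty$}

\begin{theorem}\label{infty}
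Let $d\ge2$, $2<p\le\infty$ and $\tau:=t-\frac1p$. Then
\[
x_n(id:S^t_{p,p}B(\Omega)\to L_\infty(\Omega))\asymp
\begin{cases}
n^{-\tau}(\log n)^{(d-1)(1-\frac{1-2\tau}p)}&\text{if }\ 0<\tau<\frac12,\\[3pt]
n^{-\frac12}(\log n)^{d-1}\log\log n&\text{if }\ \tau=\frac12 .
\end{cases}
\]
\end{theorem}

\begin{remark}\rm
(i) We have $1-\frac{1-2\tau}p>\tau+\frac12$ for $\tau<\frac12$. So the formula for large smoothness fails at every point of (C).

(ii) For Kolmogorov widths in $L_\infty$, Temlyakov and Ullrich \cite{TU} proved upper bounds with a similar change of regime, including a power of $\log\log n$. There the threshold is $t=\frac12$.
\end{remark}

\subsection{Univariate Besov spaces with arbitrary fine index}

\begin{theorem}\label{fine}
Let $1\le r<\infty$, $\max(2,r)<p<\infty$, $t=\theta/p$ and $0<q\le\infty$. Then
\[
x_n(id:B^t_{p,q}(0,1)\to L_r(0,1))\asymp n^{-\frac\theta2}
\begin{cases}
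(\log n)^{\frac\theta2+(1-\theta)(\frac1p-\frac1q)}&\text{if }\ p<q\le\infty,\\
(\log n)^{\frac\theta2}&\text{if }\ 2\le q\le p,\\
(\log n)^{\frac{1+\theta}2-\frac1q}&\text{if }\ \frac2{1+\theta}<q<2,\\
(\log\log n)^{\frac{1-\theta}p}&\text{if }\ q=\frac2{1+\theta},\\
1&\text{if }\ q<\frac2{1+\theta}.
\end{cases}
\]
\end{theorem}

For $r\le2$ this reads $n^{-1/2}(\log n)^{\min(1/2,\,(1-1/q)_+)}$, and the decay is a pure power if and only if $q\le1$. For $r>2$ it is a pure power if and only if $q<\frac2{1+\theta}$.

\subsection{A comparison with Bernstein numbers}

The Bernstein number $b_n(T)$ is the supremum of $\inf_{0\ne x\in E}\|Tx\|/\|x\|$ over all $n$-dimensional subspaces $E\subset X$. Our constructions also settle the limiting cases of \cite[Thm.~2.3]{N1}.

\begin{corollary}\label{bern}
Let $p\ge1$ and $r>1$. In cases {\rm(A)} and {\rm(B)} the embedding \eqref{id} satisfies $b_n(id)\asymp x_n(id)$.
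\end{corollary}

\section{Weyl numbers -- basic properties}\label{basic}

For an operator $S$ defined on a Hilbert space $H$, orthogonal projections give
\begin{equation}\label{gelf}
a_n(S)=\inf\big\{\|S|_V\|:\ V\subset H\text{ closed},\ {\rm codim}\,V<n\big\}.
\end{equation}
In particular, Weyl numbers do not change if the target space is embedded isometrically into a larger space. Part (i) of the next lemma is the argument behind Pietsch's inequality $\sqrt n\,x_n\le\pi_2$.

\begin{lemma}\label{tools}
{\rm(i)} For $u_1,\dots,u_D\in H$ there is a closed subspace $V$ with ${\rm codim}\,V<n$ and
\[
\sum_i|\langle x,u_i\rangle|^2\le\frac{\|x\|^2}n\sum_i\|u_i\|^2,\qquad x\in V .
\]
{\rm(ii)} Let $m\ge2n$ and $0\ne A\in\mathcal L(\ell_2^m,X)$. If $\kappa>0$ and $\|TAx\|\ge\kappa(\|x\|_\infty-\frac12\|x\|_2)$ for all $x$, then $x_n(T)\ge\kappa/(5\|A\|)$.
\end{lemma}

\begin{proof}
(i) The quadratic form on the left has trace $\sum\|u_i\|^2$, so its $n$-th eigenvalue is at most $\frac1n\sum\|u_i\|^2$.

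(ii) Let $P$ be the orthogonal projection onto a subspace $V\subset\ell_2^m$ of codimension less than $n$. Since $\sum_i\|Pe_i\|_2^2=\dim V\ge m/2$, there is an $i$ with $\|Pe_i\|_2\ge2^{-1/2}$. The $i$-th coordinate of the unit vector $Pe_i/\|Pe_i\|_2\in V$ equals $\|Pe_i\|_2$. Now use \eqref{gelf} and $2^{-1/2}-\frac12>\frac15$.
\end{proof}

\section{Tensor product Besov spaces}\label{spaces}

The Besov spaces of dominating mixed smoothness $S^t_{p,q}B(\Omega)$ are defined by restriction from $\R$, see \cite{Vy,NS}. For $d=1$ they are the spaces $B^t_{p,q}(0,1)$. From now on, \emph{either $q=p$ or $d=1$}.

Let $\psi_0,\psi_1$ be a compactly supported orthonormal scaling function and wavelet of sufficiently high smoothness. Put
\begin{align*}
\psi_{0,m}&:=\psi_0(\cdot-m),& I_{0,m}&:=[m,m+1),\\
\psi_{j,m}&:=\psi_1(2^{j-1}\cdot-m),& I_{j,m}&:=2^{1-j}[m,m+1),\qquad j\ge1 .
\end{align*}
Let $\Psi_{\bn,\bm}:=\bigotimes_i\psi_{\nu_i,m_i}$ and $Q_{\bn,\bm}:=\prod_iI_{\nu_i,m_i}$. We consider sequences $\lambda=(\lambda_{\bn,\bm})$ indexed by the pairs with $\supp\Psi_{\bn,\bm}\cap\Omega\ne\emptyset$. The vector $\lambda_{\bn}:=(\lambda_{\bn,\bm})_{\bm}$ has $\asymp2^{|\bn|}$ entries. The space $\bb=s^{t,\Omega}_{p,q}b$, the synthesis operator $\cR$ and the square functions are given by
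\begin{align*}
\|\lambda|\bb\|&:=\big\|\big(2^{|\bn|(t-\frac1p)}\|\lambda_{\bn}\|_p\big)_{\bn}\big\|_q,&
\cR\lambda&:=\sum_{\bn,\bm}\lambda_{\bn,\bm}\Psi_{\bn,\bm}\big|_\Omega,\\
g_j(\lambda)&:=\Big(\sum_{|\bn|=j}\sum_{\bm}|\lambda_{\bn,\bm}|^2\chi_{Q_{\bn,\bm}}\Big)^{1/2},&
g(\lambda)&:=\Big(\sum_{j\ge0}g_j(\lambda)^2\Big)^{1/2}.
\end{align*}
We call $|\bn|$ the level of the coefficient $\lambda_{\bn,\bm}$. The functions $g_j(\lambda)$ vanish outside a fixed bounded set. We use three known facts.

\begin{itemize}
\item[(a)] The operator $\cR:\bb\to S^t_{p,q}B(\Omega)$ is bounded and has a bounded linear right inverse. This is the wavelet isomorphism \cite[Thm.~2.12]{Vy} combined with an extension operator, see \cite[proof of Lemma 7.1]{NS} and \cite[3.3.4]{Tr}. Hence
\[
x_n(id:S^t_{p,q}B(\Omega)\to L_r(\Omega))\asymp x_n(\cR:\bb\to L_r(\Omega)).
\]
\item[(b)] If $1<r<\infty$, then $\|\cR\lambda|L_r(\Omega)\|\lesssim\|g(\lambda)\|_r$. The two sides are equivalent if all wavelets with nonzero coefficient are supported in $\Omega$. This is \cite[Thm.~2.12]{Vy} for $S^0_{r,2}F(\R)=L_r(\R)$.
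\item[(c)] Fix $\varphi\in C_0^\infty(\R)$ with $\chi_{[0,1]^d}\le\varphi\le\chi_{[-1,2]^d}$. For a dyadic box $Q=\prod_i2^{-\nu_i}[m_i,m_i+1)\subset[0,1)^d$ put $\varphi_Q(y):=\varphi((2^{\nu_i}y_i-m_i)_i)$. If $1\le p\le\infty$ and $t>0$, then
\[
\Big\|\sum_Q\lambda_Q\varphi_Q\Big|S^t_{p,p}B(\Omega)\Big\|\lesssim\big\|\big(|Q|^{\frac1p-t}\lambda_Q\big)_Q\big\|_p .
\]
This follows from the atomic decomposition \cite[Thm.~2.4]{Vy}, which needs no moment conditions in this range.
\end{itemize}
We put $\Omega_0:=[\frac14,\frac12)^d$ and fix $\nu_*\ge3$ such that $\supp\Psi_{\bn,\bm}\subset\Omega$ whenever $Q_{\bn,\bm}\subset\Omega_0$ and $\min_i\nu_i\ge\nu_*$.

\section{Estimates in sequence spaces}\label{seq}

By monotonicity it suffices to prove the theorems for large $n$. We assume from now on that $n$ is large.

\subsection{The case $t=\theta/p$ -- estimates from above}

Let $2\le r<p<\infty$ and $t=\theta/p$. Fix $A\in\mathcal L(\ell_2,\bb)$ with $\|A\|\le1$, and put
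\[
A_jx:=2^{j(t-\frac1p)}\big((Ax)_{\bn,\bm}\big)_{|\bn|=j,\,\bm},\qquad L:=\Big[\frac2t\log n\Big].
\]
We regard $A_j$ as an operator into an $\ell_p$-space of dimension $\asymp(j+1)^{d-1}2^j$. Then $\|Ax|\bb\|=\|(\|A_jx\|_p)_j\|_q$.

Instead of adding Weyl numbers of single levels, we treat all levels at once. The pointwise inequality \eqref{oru} below is a weighted form of a lemma of Oru, see \cite{BM}.

\begin{proposition}\label{upper}
Let $v_0,\dots,v_L>0$ satisfy $v_{j+1}\le2^{t/2}v_j$. Put
\[
B_0:=\Big(\sum_{j\le L}v_j^{2(1-\theta)/\theta}\|A_j\|^2\Big)^{1/2},\qquad
B_1:=\sup_{\|x\|_2\le1}\Big(\sum_{j\le L}v_j^{-p}\|A_jx\|_p^p\Big)^{1/p}.
\]
Then
\[
a_n(\cR A:\ell_2\to L_r(\Omega))\lesssim n^{-\frac\theta2}M^{t+\frac12-\frac1p}B_0^\theta B_1^{1-\theta}+n^{-1}.
\]
\end{proposition}

\begin{proof}
{\em Step 1.} Let $\|x\|_2\le1$ and $g_j:=g_j(Ax)$. We have $t-\frac1p=-\frac{1-\theta}p$. Direct integration, and H\"older's inequality with respect to $\bn$, give
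\begin{equation}\label{gj}
\|g_j\|_2\lesssim2^{j(\frac{1-\theta}p-\frac12)}\|A_jx\|_2,\qquad
\|g_j\|_p\lesssim(j+1)^{(d-1)(\frac12-\frac1p)}2^{-jt}\|A_jx\|_p .
\end{equation}
The second inequality yields $\sum_{j>L}\|g_j\|_r\lesssim n^{-1}$.

{\em Step 2.} Put $\rho_j:=2^{j/p}v_j^{-1/\theta}$, so that $\rho_{j+1}\ge2^{1/(2p)}\rho_j$, and
\[
F_0:=\Big(\sum_{j\le L}\rho_j^{-2(1-\theta)}g_j^2\Big)^{1/2},\qquad
F_1:=\Big(\sum_{j\le L}\rho_j^{\theta p}g_j^p\Big)^{1/p}.
\]
We claim that, pointwise,
\begin{equation}\label{oru}
\Big(\sum_{j\le L}g_j^2\Big)^{1/2}\lesssim F_0^\theta F_1^{1-\theta}.
\end{equation}
For $\theta=1$ both sides are equal. For $\theta<1$ we use $g_j\le\rho_j^{1-\theta}F_0$ if $\rho_jF_0\le F_1$, and $g_j\le\rho_j^{-\theta}F_1$ otherwise. Summing two geometric series we obtain even $\sum_{j\le L}g_j\lesssim F_0^\theta F_1^{1-\theta}$.

{\em Step 3.} By \eqref{gj},
\[
\|F_0\|_2^2\lesssim\sum_{j\le L}v_j^{2(1-\theta)/\theta}2^{-j}\|A_jx\|_2^2,\qquad
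\|F_1\|_p\lesssim M^{\frac12-\frac1p}B_1 .
\]
For $j\le L$ the operator $A_j$ has $\lesssim M2^j$ coordinate functionals, each of norm at most $\|A_j\|$. By Lemma \ref{tools}(i) we have $\|F_0\|_2^2\lesssim MB_0^2/n$ for all $x$ in the unit ball of a subspace of codimension less than $n$. H\"older's inequality and \eqref{theta} give $\|F_0^\theta F_1^{1-\theta}\|_r\le\|F_0\|_2^\theta\|F_1\|_p^{1-\theta}$. Since $\frac\theta2+(1-\theta)(\frac12-\frac1p)=t+\frac12-\frac1p$, the claim follows from (b) and \eqref{gelf}.
\end{proof}

For $q<2$ the weights will depend on $A$. We obtain them by an exhaustion argument of the type used in Nikishin's factorization theorem \cite{Ni}.

\begin{lemma}\label{nik}
Let $0<q<2$, $\frac1s:=\frac1q-\frac12$ and $\varepsilon>0$. There are numbers $w_0,\dots,w_L\ge L^{-1/s}$ with $w_{j+1}\le2^\varepsilon w_j$, $\sum_jw_j^s\le C(q,\varepsilon)$ and
\begin{equation}\label{level}
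\sum_{j:\,w_j\le\delta}\|A_jx\|_p^p\lesssim\delta^p\qquad\text{for all }\delta>0,\ \|x\|_2\le1 .
\end{equation}
In particular, $\|A_j\|\lesssim w_j$.
\end{lemma}

\begin{proof}
{\em Step 1.} Let $R_1:=\{0,\dots,L\}$. As long as $R_i\ne\emptyset$, put
\[
\gamma_i:=\max\Big\{|E|^{1/2}\min_{j\in E}\|A_jx\|_p:\ \emptyset\ne E\subset R_i,\ \|x\|_2\le1\Big\}.
\]
The $A_j$ have finite rank, so the maximum is attained at some pair $(E_i,x^i)$. Let $R_{i+1}:=R_i\setminus E_i$ and $w_j^0:=\gamma_i$ for $j\in E_i$.

The $\gamma_i$ are non-increasing. Therefore $\{j:w_j^0\le\delta\}$ is empty or equals some $R_i$ with $\gamma_i\le\delta$. For $\|x\|_2\le1$, the $k$-th largest of the numbers $\|A_jx\|_p$, $j\in R_i$, is at most $\gamma_ik^{-1/2}$. Since $p>2$, this proves \eqref{level} for $w^0$.

{\em Step 2.} Put $W:=\sum_j(w_j^0)^s=\sum_i|E_i|\gamma_i^s$ and
\[
x:=\sum_i\epsilon_i|E_i|^{1/2}\gamma_i^{s/2}x^i
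\]
with independent random signs $\epsilon_i$. Then $\mathbb E\|x\|_2^2\le W$. Let $j\in E_i$. We condition on all signs except $\epsilon_i$ and use $\max_\pm\|u\pm v\|_p\ge\|v\|_p$. This gives
\[
\mathbb E\|A_jx\|_p^q\ge\tfrac12\gamma_i^{q(1+s/2)}=\tfrac12\gamma_i^s .
\]
Summation over $j$ yields $W/2\le\mathbb E\|x\|_2^q\le W^{q/2}$, so $W\le2^{2/(2-q)}$.

{\em Step 3.} Property \eqref{level} is preserved when the weights are increased. Hence $w_j:=\max\big(L^{-1/s},\max_i2^{-\varepsilon|i-j|}w_i^0\big)$ has all the required properties.
\end{proof}

\subsection{The case $t=\theta/p$ -- building blocks for the estimates from below}

Let $\max(2,r)<p<\infty$ and $t=\theta/p$. Since $p>2$, we can fix $\eta_1,\eta_2$ with
\[
1<\frac{2p}{p+2}<\eta_1<\eta_2<\frac p2 .
\]
Put $\cJ:=\{j\in\N:\ n^{\eta_1}\le2^j\le n^{\eta_2}\}$ and $K:=|\cJ|\asymp\log n$. Lemma \ref{gauss} in Appendix A provides, for $m\le c_0D$, a $D\times m$ matrix $G$ with
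\begin{equation}\label{G}
\|Gx\|_1\gtrsim D\|x\|_2,\qquad\|Gx\|_p\lesssim(m^{1/2}+D^{1/p})\|x\|_2 .
\end{equation}

\begin{lemma}\label{small}
Let $1<r\le2$, so that $t=1/p$. Let $\Gamma$ be a nonempty set of indices $\bn$ with $|\bn|\in\cJ$ and $\min_i\nu_i\ge\nu_*$. There is an operator $A$ from a Euclidean space of dimension at least $2n$ into $\bb$ such that
\[
\|Ax|\bb\|\lesssim n^{\frac12}|\Gamma|^{-\frac12+(\frac1q-\frac12)_+}\|x\|_2,\qquad
\|\cR Ax|L_r(\Omega)\|\gtrsim\|x\|_2 .
\]
\end{lemma}

\begin{proof}
Put $m:=[2n/|\Gamma|]+1$. For $\bn\in\Gamma$ there are $D_{\bn}\asymp2^{|\bn|}$ boxes $Q_{\bn,\bm}\subset\Omega_0$. As $|\Gamma|\lesssim(\log n)^d$, we have $D_{\bn}^{2/p}\le m\le c_0D_{\bn}$. Take a $D_{\bn}\times m$ matrix $G_{\bn}$ as in \eqref{G}.

For $x=(x_{\bn})_{\bn\in\Gamma}$ with $x_{\bn}\in\ell_2^m$, let $\lambda=Ax$ have the entries of $G_{\bn}x_{\bn}$ at these boxes and zeros elsewhere. Then $\|\lambda_{\bn}\|_p\lesssim m^{1/2}\|x_{\bn}\|_2$, which implies the first inequality. By (b) and Minkowski's inequality,
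\[
\|\cR\lambda|L_r(\Omega)\|\gtrsim\|g(\lambda)\|_1\gtrsim\Big(\sum_{\bn\in\Gamma}\big(2^{-|\bn|}\|\lambda_{\bn}\|_1\big)^2\Big)^{1/2}\gtrsim\|x\|_2 .\qedhere
\]
\end{proof}

For $r>2$ we place independent copies of a Euclidean section on small cubes.

\begin{lemma}\label{block}
Let $2<r<p$, $j\in\cJ$, and let $m$ be a power of $2$ with $n(\log n)^{-2}\le m\le4n$. There are a power of two $k$ with $n^c\le k\le m$, where $c=c(p)>0$, and a linear map $U_{j,m}$ from $\ell_2^m$ into the sequences of level $j$, with the following properties. All wavelets involved are supported in $\Omega$. If $x$ is cut into $k$ consecutive blocks $x^1,\dots,x^k$ of equal length, then
\begin{align}
\|U_{j,m}x|\bb\|&\lesssim\Big(\sum_i\|x^i\|_2^p\Big)^{1/p}\le\|x\|_2,\label{U1}\\
\|g(U_{j,m}x)\|_r&\gtrsim m^{-\frac\theta2}M^{t+\frac12-\frac1p}\Big(\sum_i\|x^i\|_2^r\Big)^{1/r}\ge m^{-\frac\theta2}M^{t+\frac12-\frac1p}\|x\|_\infty.\label{U2}
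\end{align}
\end{lemma}

\begin{proof}
Let $k=2^{da}$ be the largest power of $2^d$ with $k^{1-2/p}(M2^j)^{2/p}\le m$. Then
\begin{equation}\label{k}
k^{p-2}\asymp m^p(M2^j)^{-2}.
\end{equation}
From $\eta_2<p/2$ we get $k\ge n^c$, and from $\eta_1>2p/(p+2)$ we get $k\le2^{j/2}$.

Divide $\Omega_0$ into $k$ congruent cubes $C_1,\dots,C_k$. We use all $\bn$ with $|\bn|=j$ and $\min_i\nu_i\ge a+3$; note that $a+3\ge\nu_*$ for large $n$. Their number $M'$ satisfies $M'\asymp M$, because $da\le j/2$. For each such $\bn$ the boxes $Q_{\bn,\bm}\subset C_i$ tile $C_i$. Altogether $C_i$ contains $D\asymp M2^j/k$ boxes, each of volume $M'|C_i|/D$.

By \eqref{k} we have $m/k\asymp D^{2/p}$, and $D\to\infty$ as $n\to\infty$. So $m/k$ is an integer not exceeding $c_0D$. Take a $D\times(m/k)$ matrix $G$ as in \eqref{G} and put $\sigma:=2^{-j(t-1/p)}D^{-1/p}$. Let $\lambda=U_{j,m}x$ have the entries of $\sigma Gx^i$ at the boxes in $C_i$.

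Then \eqref{U1} follows from \eqref{G}. By the Cauchy--Schwarz inequality with respect to $\bn$,
\[
\frac1{|C_i|}\int_{C_i}g(\lambda)\ge\frac{\sqrt{M'}}D\,\sigma\|Gx^i\|_1\gtrsim M^{1/2}\sigma\|x^i\|_2 .
\]
Hence $\|g(\lambda)\|_r\gtrsim k^{-1/r}M^{1/2}\sigma(\sum_i\|x^i\|_2^r)^{1/r}$. Finally, \eqref{k}, $\frac1r-\frac1p=\theta\frac{p-2}{2p}$ and $t=\theta/p$ give
\[
k^{-\frac1r}M^{\frac12}\sigma\asymp2^{-jt}M^{\frac12-\frac1p}k^{\frac1p-\frac1r}\asymp m^{-\frac\theta2}M^{t+\frac12-\frac1p}.\qedhere
\]
\end{proof}

If $\lambda$ is a sum of such blocks on different levels, then (b) and $r>2$ imply
\begin{equation}\label{sum}
\|\cR\lambda|L_r(\Omega)\|^r\gtrsim\sum_j\|g_j(\lambda)\|_r^r .
\end{equation}

\subsection{The case $r=\infty$ -- an inequality for lattice points}

Let $N\ge2$ and let $Z\subset\Omega$ be a set with
\begin{equation}\label{sep}
\prod_{i=1}^d|z_i-z_i'|\ge\frac1N\qquad\text{for all distinct }z,z'\in Z .
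\end{equation}
A box of volume less than $1/N$ contains at most one point of $Z$. Cutting an arbitrary box $P$ into $[N|P|]+1$ equal slices, we see that
\begin{equation}\label{count}
|Z\cap P|\le1+N|P| .
\end{equation}
For $x\in\mathbb C^Z$ we write $x(P):=\sum_{z\in Z\cap P}x_z$. The next inequality is the main step in the proof of Theorem \ref{infty}. Its proof applies the heavy--light decomposition of trees, known from Sleator and Tarjan \cite{ST}, in each coordinate.

\begin{lemma}\label{lattice}
Let $2<p\le\infty$ and $K_0:=(\log N)^{2(d-1)/p}$. Let $\mathcal Q$ be the family of all dyadic boxes $Q\subset[0,1)^d$ with $K_Q:=N|Q|\ge K_0$. Then
\[
\big\|\big(K_Q^{-1/2}x(Q)\big)_{Q\in\mathcal Q}\big\|_p\le C(d,p)\,\|x\|_2 .
\]
\end{lemma}

\begin{proof}
For $p=\infty$ this follows from the Cauchy--Schwarz inequality and \eqref{count}. Let $p<\infty$. We may assume $x\ge0$ and $\|x\|_2=1$. For boxes $P$ and intervals $I$ put
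\[
\omega(P):=\sum_{z\in Z\cap P}x_z^2,\qquad\omega_i(I):=\sum_{z\in Z:\,z_i\in I}x_z^2 .
\]

{\em Step 1. Light boxes.} Of the two halves of a dyadic interval in $[0,1)$, call the one with larger $\omega_i$-mass $i$-heavy and the other one $i$-light. Ties are broken arbitrarily. An $i$-light interval has at most half the mass of its parent. So the $i$-light intervals containing a given point, ordered by decreasing length, have masses at most $2^{-1},2^{-2},\dots$.

Call $P=I_1\times\dots\times I_d$ light if each $I_i$ is $i$-light. With $\varepsilon:=(\frac p2-1)/d>0$ we have $\omega(P)^{p/2-1}\le\prod_i\omega_i(I_i)^\varepsilon$. Therefore
\begin{equation}\label{light}
\sum_{P\text{ light}}\omega(P)^{p/2}\le\sum_{z\in Z}x_z^2\prod_{i=1}^d\ \sum_{I\ni z_i,\ I\ i\text{-light}}\omega_i(I)^\varepsilon\le(2^\varepsilon-1)^{-d}.
\end{equation}

{\em Step 2. Decomposition of one box.} Let $Q=I_1\times\dots\times I_d\in\mathcal Q$, and choose $h\in\N_0$ with $K_Q\le2^h<2K_Q$. Starting from $I_i$, pass $h$ times to the $i$-heavy half. This splits $I_i$ into $i$-light intervals $I_i^{k}$ of length $2^{-k}|I_i|$, $1\le k\le h$, and a remainder of length $2^{-h}|I_i|$.

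Hence $Q$ is covered by the light boxes $Q^{\bar k}:=\prod_iI_i^{k_i}$, $\bar k\in\{1,\dots,h\}^d$, and by $d$ boxes of volume $2^{-h}|Q|\le1/N$. Each of the latter contains at most two points of $Z$. Moreover, by \eqref{count},
\[
|Z\cap Q^{\bar k}|\le1+K_Q2^{-\max_ik_i}\le3K_Q2^{-\max_ik_i}\le3K_Q2^{-|\bar k|/d}.
\]
The Cauchy--Schwarz inequality on each $Q^{\bar k}$ gives
\begin{equation}\label{split}
K_Q^{-1/2}x(Q)\le2d\,K_Q^{-1/2}\Big(\sum_{z\in Z\cap Q}x_z^p\Big)^{1/p}+\sqrt3\sum_{\bar k\in\N^d}2^{-\frac{|\bar k|}{2d}}\omega(Q^{\bar k})^{1/2},
\end{equation}
where $Q^{\bar k}:=\emptyset$ if $\max_ik_i>h$.

{\em Step 3. Summation over $Q$.} For fixed $\bar k$, a nonempty box $Q^{\bar k}$ determines $Q$. By \eqref{light} and the triangle inequality, the second term in \eqref{split} is therefore bounded in $\ell_p(\mathcal Q)$ by a constant.

A point lies in at most $(j+1)^{d-1}$ dyadic boxes of volume $2^{-j}$, and only $j\le\log N$ occurs in $\mathcal Q$. For the first term we thus obtain
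\[
\sum_{Q\in\mathcal Q}K_Q^{-p/2}\sum_{z\in Z\cap Q}x_z^p\lesssim(\log N)^{d-1}K_0^{-p/2}\sum_{z\in Z}x_z^p\le1 .\qedhere
\]
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

{\em Step 1.} Case (A). Put $y_{\bn,\bm}:=2^{-|\bn|/2}\lambda_{\bn,\bm}$. Since $t-\frac1p=-\frac12$, we have $\|\lambda|\bb\|=\|y\|_p$. Also $\|\cR\lambda|L_r(\Omega)\|\le\|\cR\lambda|L_2(\Omega)\|\lesssim\|y\|_2$. By (a) and Lemma \ref{lp},
\[
x_n(id)\lesssim x_n(\ell_p\hookrightarrow\ell_2)\lesssim n^{-t}.
\]
The map $f\mapsto f\otimes1\otimes\dots\otimes1$ is bounded from $B^t_{p,p}(0,1)$ into $S^t_{p,p}B(\Omega)$ and preserves $L_r$-norms. So the estimate from below follows from \eqref{uni}.

{\em Step 2.} Case (B), estimate from above. For $r\ge2$ we apply Proposition \ref{upper} with $v_j=1$. Then $B_0^2\le L+1$ and $B_1\le1$. Since $\theta=tp$, this is the claim. For $r<2$ we use $L_2(\Omega)\hookrightarrow L_r(\Omega)$.

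{\em Step 3.} Case (B), estimate from below for $r\le2$. Let $r>1$ and take in Lemma \ref{small} the set $\Gamma$ of all admissible $\bn$. Then $|\Gamma|\asymp(\log n)^d$, and Lemma \ref{tools}(ii) gives $x_n(id)\gtrsim n^{-1/2}(\log n)^{d/2}$, as required.

For $r=1$ we use $\|f\|_{3/2}\le\|f\|_1^{1/3}\|f\|_2^{2/3}$. Write $id_r$ for the embedding into $L_r(\Omega)$. Intersecting two subspaces in \eqref{gelf}, as in \cite[Thm.~4.2]{NS}, we get
\begin{equation}\label{inter}
x_{2n-1}(id_{3/2})\le x_n(id_1)^{1/3}\,x_n(id_2)^{2/3}.
\end{equation}
The orders for $r=\frac32$ and $r=2$ coincide, so the lower bound carries over to $r=1$.

{\em Step 4.} Case (B), estimate from below for $r>2$. Let $m$ be the power of $2$ with $2n\le mK<4n$. For $x=(x_j)_{j\in\cJ}$ with $x_j\in\ell_2^m$ put
\begin{equation}\label{direct}
Ax:=\sum_{j\in\cJ}U_{j,m}x_j .
\end{equation}
Let $u:=(\|x_j^i\|_2)_{j,i}$ be the vector of the norms of all blocks. Lemma \ref{block} and \eqref{sum} give
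\begin{equation}\label{both}
\|Ax|\bb\|\lesssim\|u\|_p,\qquad\|\cR Ax|L_r(\Omega)\|\gtrsim m^{-\frac\theta2}M^{t+\frac12-\frac1p}\|u\|_r .
\end{equation}
We have $\|u\|_p\le\|x\|_2$, $\|u\|_r\ge\|x\|_\infty$ and $m\asymp n/\log n$. Lemma \ref{tools}(ii) completes the proof. \qed

\subsection{Proof of Theorem \ref{infty}}

{\em Step 1.} Estimate from above. Let $\|A:\ell_2\to\bb\|\le1$, $\|x\|_2\le1$ and $y_{\bn}:=2^{|\bn|\tau}(Ax)_{\bn}$. Then $\|y\|_p\le1$. For fixed $\bn$ the wavelets are uniformly bounded and have bounded overlap, so
\begin{equation}\label{sup}
\|\cR Ax|L_\infty(\Omega)\|\lesssim\sum_{\bn}2^{-|\bn|\tau}\|y_{\bn}\|_\infty .
\end{equation}
Let $j_0$ be the largest integer such that there are at most $n$ coefficients of level $\le j_0$. Then $2^{j_0}\asymp n/M$. Let $j_1:=[\log(nM^{-2/p})]$ and
\[
\Sigma:=\sum_{j_0<|\bn|\le j_1}2^{|\bn|(\frac12-\tau)}.
\]
Since $j_1-j_0\asymp\log\log n$, the quantity $n^{-1/2}\Sigma$ has exactly the order stated in the theorem.

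The levels $\le j_0$ vanish on a subspace of codimension at most $n$. By H\"older's inequality, the levels $>j_1$ contribute to \eqref{sup} at most a constant times
\[
\sum_{j>j_1}2^{-j\tau}j^{(d-1)(1-\frac1p)}\asymp2^{-j_1\tau}M^{1-\frac1p}\asymp n^{-\frac12}M2^{j_1(\frac12-\tau)}\lesssim n^{-\frac12}\Sigma .
\]
For the remaining levels,
\[
\sum_{j_0<|\bn|\le j_1}2^{-|\bn|\tau}\|y_{\bn}\|_\infty\le\Sigma^{1/2}\Big(\sum_{j_0<|\bn|\le j_1}2^{-|\bn|(\frac12+\tau)}\|y_{\bn}\|_2^2\Big)^{1/2}.
\]
Each of the $\asymp2^{|\bn|}$ coordinates of $y_{\bn}$ is a functional of $x$ of norm at most $1$. By Lemma \ref{tools}(i), the sum in parentheses is $\lesssim\Sigma/n$ on a subspace of codimension less than $n$. Hence $x_{2n}(id)\lesssim n^{-1/2}\Sigma$, and monotonicity gives the upper bound.

{\em Step 2.} Construction of an ellipsoid. Let $\Lambda\subset\R$ be a lattice with $|z_1\cdots z_d|\ge1$ for all $z\in\Lambda\setminus\{0\}$. The Minkowski embedding of the ring of integers of a totally real field of degree $d$ is an example; such lattices underlie Frolov's cubature formula \cite{Fr}. Put $N:=Cn$ and $Z:=\Omega\cap N^{-1/d}\Lambda$. Then \eqref{sep} holds, and $|Z|\ge2n$ if the constant $C$ is large enough.

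Let $K_0$ be as in Lemma \ref{lattice}, let $K_1:=M^{\frac12+\frac1p}$, and put
\[
\mathcal I:=\{j\in\N:\ K_0\le N2^{-j}\le K_1\},\qquad\alpha_j:=N^{-\frac12}2^{j(\frac12-\tau)}.
\]
Since $K_0\asymp M^{2/p}$ and $p>2$, we have $|\mathcal I|\asymp\log\log n$ and $\max\mathcal I=j_1+O(1)$. Consequently
\begin{equation}\label{size}
M\sum_{j\in\mathcal I}\alpha_j\asymp n^{-1/2}\Sigma .
\end{equation}
For $x\in\ell_2(Z)$ define
\[
Ax:=\sum_{j\in\mathcal I}\alpha_j\sum_{|Q|=2^{-j}}x(Q)\,\varphi_Q ,
\]
where $Q$ runs through the dyadic boxes in $[0,1)^d$. If $|Q|=2^{-j}$, then $|Q|^{-\tau}\alpha_j=K_Q^{-1/2}$. So (c) and Lemma \ref{lattice} yield
\[
\|A:\ell_2(Z)\to S^t_{p,p}B(\Omega)\|\lesssim1 .
\]

{\em Step 3.} Estimate from below. For $z\in Z$ we have
\[
(Ax)(z)=\sum_{j\in\mathcal I}\alpha_j\sum_{z'\in Z}\Phi_j(z,z')\,x_{z'},\qquad
\Phi_j(z,z'):=\sum_{|Q|=2^{-j},\ Q\ni z'}\varphi_Q(z).
\]
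The diagonal entries $\Phi_j(z,z)=\binom{j+d-1}{d-1}\asymp M$ do not depend on $z$. For $z'\ne z$, the entry $\Phi_j(z,z')$ is at most the number of $\bn\in\N_0^d$ with
\[
|\bn|=j\qquad\text{and}\qquad|z_i-z_i'|\le2^{1-\nu_i},\quad i=1,\dots,d .
\]
For fixed $\bn$ and $z$, \eqref{count} shows that $\lesssim K_1$ points $z'$ satisfy these conditions. Hence $\sum_{z'}\Phi_j(z,z')\lesssim MK_1$.

Now fix $z\ne z'$ and put $\mu_i:=[1-\log|z_i-z_i'|]$. For every admissible $\bn$ the integers $\mu_i-\nu_i$ are nonnegative. Their sum does not depend on $\bn$, and by \eqref{sep} it is at most $d+\log N-j\le d+\log K_1$. Hence $\Phi_j(z,z')\lesssim(\log K_1)^{d-1}$. The two bounds give
\[
\sum_{z'\ne z}\Phi_j(z,z')^2\lesssim MK_1(\log K_1)^{d-1}=o(M^2),
\]
uniformly in $z$ and $j$. The function $Ax$ is continuous. For large $n$ the Cauchy--Schwarz inequality therefore implies
\[
\|Ax|L_\infty(\Omega)\|\ge\kappa\big(\|x\|_\infty-\tfrac12\|x\|_2\big),\qquad
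\kappa:=\sum_{j\in\mathcal I}\alpha_j\binom{j+d-1}{d-1}.
\]
Lemma \ref{tools}(ii) and \eqref{size} give $x_n(id)\gtrsim n^{-1/2}\Sigma$. \qed

\subsection{Proof of Theorem \ref{fine}}

Now $d=1$ and $M=1$. For $q<2$ we put $\frac1s:=\frac1q-\frac12$, so that $\frac\theta2-\frac1s=\frac{1+\theta}2-\frac1q$.

{\em Step 1.} Estimate from above. As before we may assume $r\ge2$. If $q\ge2$, we use Proposition \ref{upper} with $v_j=1$. Then $B_0\lesssim L^{1/2}$ and $B_1\lesssim L^{(1/p-1/q)_+}$, which gives the claim.

If $q<2$, we take the weights of Lemma \ref{nik} with $\varepsilon=1/(sp)$ and put $v_j:=w_j^{s\theta/2}$. Then $v_{j+1}\le2^{t/2}v_j$. Since $L^{-1/s}\le w_j\lesssim1$ and $\sum_jw_j^s\lesssim1$,
\[
B_0^2\lesssim\sum_jw_j^s\,w_j^{2-s\theta}\lesssim L^{2(\frac\theta2-\frac1s)_+}.
\]
Next we group the $j$ with $\delta/2<w_j\le\delta$, where $\delta$ runs through the powers of $2$ with $L^{-1/s}\le\delta\lesssim1$. By \eqref{level},
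\[
B_1^p\lesssim\sum_\delta\delta^{p(1-\frac{s\theta}2)}\lesssim
\begin{cases}
L^{p(\frac\theta2-\frac1s)_+}&\text{if }s\theta\ne2,\\
\log L&\text{if }s\theta=2 .
\end{cases}
\]
Proposition \ref{upper} now gives all the upper bounds.

{\em Step 2.} Estimate from below for $r\le2$. For $r>1$ we apply Lemmas \ref{small} and \ref{tools}(ii), with $\Gamma=\cJ$ if $q>1$ and with $|\Gamma|=1$ if $q\le1$. The case $r=1$ follows from \eqref{inter}. From now on let $2<r<p$.

{\em Step 3.} The case $q\le p$, $q\ne\frac2{1+\theta}$. A single operator $U_{j,m}$ with $2n\le m<4n$ yields $x_n(id)\gtrsim n^{-\theta/2}$. The operator \eqref{direct} has norm $\lesssim K^{(1/q-1/2)_+}$ and satisfies the second inequality in \eqref{both}. It yields
\[
x_n(id)\gtrsim n^{-\frac\theta2}K^{\frac\theta2-(\frac1q-\frac12)_+}.
\]
The larger of these two bounds is the required one.

{\em Step 4.} The case $q>p$. Let $h:=[K^{2/q}]$. Lemma \ref{gauss}, with $q$ in place of $p$, gives a $K\times h$ matrix $G$ with
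\[
\|Gy\|_q\lesssim K^{1/q}\|y\|_2,\qquad\|Gy\|_r\ge K^{\frac1r-1}\|Gy\|_1\gtrsim K^{1/r}\|y\|_2 .
\]
For $q=\infty$ we have $h=1$ and take a column of ones. We index the rows by $\cJ$. Let $m$ be the power of $2$ with $2n\le hm<4n$. For $x=(y^1,\dots,y^m)$ with $y^i\in\ell_2^h$ put
\[
\xi_j:=\big((Gy^i)_j\big)_{i=1}^m,\qquad Ax:=\sum_{j\in\cJ}U_{j,m}\xi_j .
\]
By \eqref{U1} and Minkowski's inequality,
\[
\|Ax|\bb\|\lesssim\big\|(\|\xi_j\|_2)_j\big\|_q\le\Big(\sum_i\|Gy^i\|_q^2\Big)^{1/2}\lesssim K^{1/q}\|x\|_2 .
\]
By \eqref{U2} and \eqref{sum},
\[
\|\cR Ax|L_r(\Omega)\|\gtrsim m^{-\frac\theta2}\Big(\sum_j\|\xi_j\|_\infty^r\Big)^{1/r}\ge m^{-\frac\theta2}\max_i\|Gy^i\|_r\gtrsim m^{-\frac\theta2}K^{\frac1r}\|x\|_\infty .
\]
Thus $x_n(id)\gtrsim n^{-\theta/2}K^{\theta/q+1/r-1/q}$. By \eqref{theta} this is the claim.

{\em Step 5.} The case $q=\frac2{1+\theta}$. Here $1<q<2$ and $\frac1s=\frac\theta2$. Let $J$ be the largest integer with $2^{J+1}\le K$, so that $J\asymp\log\log n$. Let $m$ be the power of $2$ with $2n\le m<4n$. For $0\le\ell\le J$ let $\mathcal P_\ell$ be the partition of $\{1,\dots,m\}$ into $2^\ell$ intervals of equal length. There are fewer than $K$ such intervals $I$ in total, so we can assign distinct levels $j(I)\in\cJ$ to them. Define
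\[
Ax:=\sum_{\ell=0}^J2^{-\ell/s}\sum_{I\in\mathcal P_\ell}U_{j(I),\,m2^{-\ell}}(x|_I),\qquad x\in\ell_2^m .
\]
Every coordinate belongs to one interval of each $\mathcal P_\ell$, and $2^{-\ell/s}(m2^{-\ell})^{-\theta/2}=m^{-\theta/2}$. So \eqref{U2} and \eqref{sum} give
\begin{equation}\label{tree}
\|\cR Ax|L_r(\Omega)\|\gtrsim n^{-\theta/2}J^{1/r}\|x\|_\infty .
\end{equation}

It remains to bound $\|A\|$. Let $u:=(\|x|_{I'}\|_2)_{I'\in\mathcal P_J}$, and write $u|_I$ for the part of $u$ with $I'\subset I$. In Lemma \ref{block} we have $k\ge n^c\ge2^J$, so each block lies in a single $I'\in\mathcal P_J$. Therefore \eqref{U1} implies
\[
\|Ax|\bb\|\lesssim\Big(\sum_{\ell=0}^J\sigma_\ell(u)^q\Big)^{1/q},\qquad
\sigma_\ell(u):=2^{-\ell/s}\Big(\sum_{I\in\mathcal P_\ell}\|u|_I\|_p^q\Big)^{1/q}.
\]
Let $u^*$ be the decreasing rearrangement of $u$ and $e_i:=2^{i/2}u^*_{2^i}$, $0\le i\le J$. Then $\sum_ie_i^2\le2\|x\|_2^2$. Write $u=\sum_iu^i$, where $u^i$ carries the entries of ranks $2^i,\dots,2^{i+1}-1$. Since $q<p$,
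\[
\sigma_\ell(u^i)\le2^{-\ell/s}\min\big(\|u^i\|_q,\ 2^{\ell(\frac1q-\frac1p)}\|u^i\|_p\big)
\le e_i\min\big(2^{(i-\ell)/s},\ 2^{(\ell-i)(\frac12-\frac1p)}\big).
\]
Each $\sigma_\ell$ is a norm, and the last minimum decays geometrically in $|i-\ell|$. Young's convolution inequality gives $\sum_\ell\sigma_\ell(u)^2\lesssim\|x\|_2^2$. By H\"older's inequality, $\|A\|\lesssim J^{1/s}$. With \eqref{tree} and Lemma \ref{tools}(ii) we conclude
\[
x_n(id)\gtrsim n^{-\frac\theta2}J^{\frac1r-\frac\theta2}=n^{-\frac\theta2}J^{\frac{1-\theta}p}.
\]
This finishes the proof. \qed

\subsection{Proof of Corollary \ref{bern}}

For operators between Banach spaces, Pietsch \cite{Pi08} proved
\[
b_{2n-1}(T)\le e\Big(\prod_{k=1}^nx_k(T)\Big)^{1/n}.
\]
With Theorem \ref{main} this gives $b_n(id)\lesssim x_n(id)$.

For $d=1$ and $1\le p,r\le2$ we have $b_n(id)\asymp n^{-t}$, see \cite[Thm.~2.2]{N1}. The map $f\mapsto f\otimes1\otimes\dots\otimes1$ transfers this lower bound to case (A). In case (B) we take the range of $\cR A$, with $A$ from Step 3 or Step 4 of the proof of Theorem \ref{main}. It has dimension at least $2n$. The required inequality between the two norms on this subspace is Lemma \ref{small} if $r\le2$. If $r>2$ it follows from \eqref{both} and $\|u\|_p\le\|u\|_r$. \qed

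\section{Appendix A -- Two facts about the spaces $\ell_p$}

Both lemmas are classical, and we include the short proofs. The first is the Gaussian construction of Euclidean sections of $\ell_p^D$, compare \cite{FLM}. For the second see \cite{Lu,Cae}.

\begin{lemma}\label{gauss}
There is $c_0>0$ such that, for $2\le p<\infty$ and $1\le m\le c_0D$, some $D\times m$ matrix $G$ satisfies \eqref{G} for all $x\in\mathbb C^m$, with constants depending only on $p$.
\end{lemma}

\begin{proof}
Let $G$ have independent real standard Gaussian entries, and denote its rows by $\xi_i$. Chevet's inequality \cite[Thm.~3.20]{LT} gives
\[
\mathbb E\|G:\ell_2^m\to\ell_p^D\|\lesssim m^{1/2}+D^{1/p}.
\]
Symmetrization and the contraction principle \cite[Lemma 6.3, Thm.~4.12]{LT} give, for real $x$,
\[
\mathbb E\sup_{\|x\|_2=1}\Big|\|Gx\|_1-D\sqrt{2/\pi}\Big|\le4\,\mathbb E\Big\|\sum_{i=1}^D\epsilon_i\xi_i\Big\|_2\le4\sqrt{mD}.
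\]
With positive probability both quantities are at most three times their expectations. For small $c_0$ this proves \eqref{G} for real $x$. The complex case follows by taking real and imaginary parts.
\end{proof}

\begin{lemma}\label{lp}
If $0<p<2$, then $x_n(\ell_p\hookrightarrow\ell_2)\lesssim n^{\frac12-\frac1p}$.
\end{lemma}

\begin{proof}
Let $\|A:\ell_2\to\ell_p\|\le1$ and $0<\sigma<a_n(A:\ell_2\to\ell_2)$. By the spectral theorem, $\|Ax\|_2\ge\sigma\|x\|_2$ on some $n$-dimensional subspace. On its image we have $\|y\|_p\le\|y\|_2/\sigma$. Let $y^1,\dots,y^n$ be an orthonormal basis of this image, and put $\beta_i:=\sum_k|y_i^k|^2\le1$. Khintchine's inequality gives
\[
n=\sum_i\beta_i\le\sum_i\beta_i^{p/2}\lesssim\mathbb E\Big\|\sum_k\epsilon_ky^k\Big\|_p^p\le\sigma^{-p}n^{p/2}.\qedhere
\]
\end{proof}

\end{document}
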